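\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Degree sequences of birational automorphisms]{Degree sequences of birational automorphisms of Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

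\begin{abstract}
We construct birational automorphisms of a Calabi-Yau fivefold and of a smooth minimal fourfold whose second degree sequences satisfy no linear recurrence, even with polynomial coefficients. No modification of these varieties makes the maps algebraically stable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the intermediate degrees of birational automorphisms of minimal models.

We begin with the definitions. Let $X$ be a smooth complex projective variety of dimension $d$, $H$ an ample divisor and $g:X\dashrightarrow X$ a birational map. The graph of $g^n$ induces an endomorphism $(g^n)^*$ of $H^{k,k}(X)$, and the {\em $k$-th degree} of $g^n$ is
\[
 \deg_{k,H}(g^n):=(g^n)^*(H^k)\cdot H^{d-k}.
\]
Its exponential growth rate is the {\em $k$-th dynamical degree}. The map $g$ is {\em algebraically $k$-stable} if $(g^n)^*=(g^*)^n$ on $H^{k,k}(X)$ for all $n\ge1$. In that case the $k$-th degrees satisfy a linear recurrence. The usual way to compute a dynamical degree is to blow up $X$ until $g$ becomes stable. See \cite{Bedford} and \cite{Oguiso} for surveys.

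Bellon and Viallet \cite{BV} conjectured that the first degrees of a birational map of a projective space always satisfy a linear recurrence. Diller and Favre \cite{DF} proved that birational maps of surfaces become stable after blow-ups. In dimension three, Hasselblatt and Propp \cite{HP} disproved the conjecture with a monomial map. Later Bell, Diller, Jonsson and Krieger \cite{BDJK} found Cremona transformations with transcendental first dynamical degree.

These counterexamples act on rational varieties and contract divisors. Suppose instead that $K_X$ is nef, for instance that $X$ is a Calabi-Yau manifold. Then every birational automorphism is crepant and is an isomorphism in codimension one. Its first and $(d-1)$-th degrees satisfy linear recurrences, and so do all of its degrees if $d\le3$. It is natural to ask whether the same holds for the intermediate degrees in higher dimension, and whether the theorem of Diller and Favre extends to this setting. We answer both questions in the negative. We know of no earlier counterexample.

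A sequence is {\em P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. We call $g$ {\em $k$-irregular} if the sequence $\deg_{k,H}(g^n)$ is not P-recursive for a general ample $H$.

\begin{thm}\label{thm-five}
There exist a simply connected smooth projective fivefold $X$ with $K_X\sim0$ and $h^{2,0}(X)=0$, and a birational automorphism $g$ of $X$, such that for every $N\ge1$ the following hold.
\begin{enumerate}
\item The map $g^N$ is $2$-irregular and $3$-irregular.
\item For every birational morphism $Y\to X$ with $Y$ smooth and projective, the lift of $g^N$ to $Y$ is neither algebraically $2$-stable nor algebraically $3$-stable.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-all}
Let $d\ge5$ and $0\le k\le d$. A $k$-irregular birational automorphism of a smooth projective $d$-fold with trivial canonical bundle exists if and only if $2\le k\le d-2$.
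\end{cor}

The phenomenon already occurs in dimension four, the lowest possible one. There we can treat all minimal models at once.

\begin{thm}\label{thm-four}
There exist a smooth projective fourfold $Z$ with $K_Z$ nef and a birational action $A\mapsto g_A$ of $\GL_3(\ZZ)$ on $Z$ with the following properties. Let $A$ have irreducible characteristic polynomial.
\begin{enumerate}
\item The map $g_A$ is $2$-irregular on every minimal model of $Z$.
\item The map $g_A$ is not algebraically $2$-stable on any smooth projective model which dominates a minimal model of $Z$.
\end{enumerate}
\end{thm}

For monomial maps, the recurrence fails because the entries of the powers of a matrix change sign irregularly. Here the cause is different: greatest common divisors of these entries enter the degrees. Our varieties are built from fiber powers of an elliptic surface $S$. A nonzero integral linear form $\ell$ in $r$ variables gives a rational map from the $r$-th fiber power to $S$. The pull-backs of the zero section $O$, taken on a common model, satisfy
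\[
 \ell_0^*O\cdots\ell_r^*O=-\chi(\cO_S)\cdot m(\ell_0,\dots,\ell_r)^2,
\]
where $m(\ell_0,\dots,\ell_r)$ is the greatest common divisor of the maximal minors (see Lemma \ref{lem-key} for the precise statement). In Theorem \ref{thm-five} this produces the sequence $\gcd(n,F_{2n})^2$, with $F_j$ the Fibonacci numbers.

The fiber powers and their resolutions are classical; see Deligne \cite{Deligne} and, for the toroidal description, Mumford \cite{Mumford} and \cite{AMRT}. The use of fiber products to construct Calabi-Yau manifolds is due to Schoen \cite{Schoen}. For Theorem \ref{thm-four} we also need a theorem of Corvaja, Rudnick and Zannier \cite{CRZ}.

\begin{rem}
Two stronger questions are not settled here. We do not decide whether a birational automorphism of a Calabi-Yau manifold can have a transcendental dynamical degree. Our maps act fiberwise by automorphisms, and their dynamical degrees are algebraic. We also do not exclude stable models other than those in the statements above.
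\end{rem}

\subsection{Notation and convention}

The base field is $\CC$. A {\em minimal model} is a projective $\QQ$-factorial terminal variety with nef canonical divisor. A model of $X$ comes with a birational map to $X$, through which we transport birational automorphisms.

\begin{itemize}
\item $N^1(X)$ : the space of $\QQ$-Cartier $\QQ$-divisors modulo numerical equivalence
\item $x_1,\dots,x_r$ : the coordinate forms on $\ZZ^r$ or $\RR^r$
\item $\ell A$ : the composite of a linear form $\ell$ with a matrix $A$
\item $m(\ell_0,\dots,\ell_r)$ : the index of $\sum\ZZ\ell_i$ in $\bigoplus_{j=1}^r\ZZ x_j$ if it is finite, and $0$ otherwise
\item $S^r$ : the $r$-th fiber power of a scheme $S$ over the base curve
\item $F_j$ $(j\in\ZZ)$ : the Fibonacci numbers, with $F_0=0$ and $F_1=1$
\end{itemize}

\section{Degree sequences}

\subsection{Short review of degrees}

Let $X$ be a normal projective variety of dimension $d$ and $g$ a birational automorphism. Choose a smooth projective $V$ and birational morphisms $\pi_1,\pi_2:V\to X$ with $\pi_2=g\circ\pi_1$. For arbitrary $H\in N^1(X)$ we put
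\[
 \deg_{k,H}(g):=(\pi_2^*H)^k\cdot(\pi_1^*H)^{d-k}.
\]
This is independent of $V$ and agrees with the definition in the introduction. We have
\begin{equation}\label{eq-inverse}
 \deg_{k,H}(g)=\deg_{d-k,H}(g^{-1}).
\end{equation}
If $\pi:Y\to X$ is a generically finite surjective morphism and $h$ is a birational automorphism of $Y$ with $\pi\circ h=g\circ\pi$, then the projection formula gives
\begin{equation}\label{eq-cover}
 \deg_{k,\pi^*H}(h^n)=\deg\pi\cdot\deg_{k,H}(g^n).
\end{equation}

\begin{defn}
The map $g$ is {\em $k$-irregular on $X$} if there is $H\in N^1(X)$ such that the sequence $(\deg_{k,H}(g^n))_{n\ge1}$ is not P-recursive.
\end{defn}

\begin{lem}\label{lem-basic}
Suppose that $g$ is $k$-irregular on $X$.
\begin{enumerate}
\item The classes $H$ for which $\deg_{k,H}(g^n)$ is P-recursive form a proper Zariski closed subset of $N^1(X)$. In particular the definition agrees with that in the introduction.
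\item If $Y\to X$ is a birational morphism from a smooth projective variety, then $g$ is $k$-irregular on $Y$ and is not algebraically $k$-stable on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The P-recursive sequences form a subspace of the $\QQ$-vector space of all sequences. The class of $(\deg_{k,H}(g^n))_n$ in the quotient is a polynomial function of $H$, with values in a finite dimensional subspace. By assumption it is not identically zero.

2. The first assertion follows from (\ref{eq-cover}). If $g$ were $k$-stable on $Y$, every $k$-th degree sequence on $Y$ would satisfy the recurrence given by the characteristic polynomial of $g^*$.
\end{proof}

\begin{lem}\label{lem-first}
Let $X$ be smooth with $K_X$ nef. For $k\in\{0,1,d-1,d\}$ and every $H$, the sequence $\deg_{k,H}(g^n)$ satisfies a linear recurrence with constant coefficients.
\end{lem}

\begin{proof}
For $k=0,d$ it is constant. The map $g$ is an isomorphism in codimension one \cite[\S 3.8]{KM}. Hence $(g^n)^*$ acts on divisors by strict transform and equals $(g^*)^n$ on $N^1(X)$. This gives the case $k=1$, and (\ref{eq-inverse}) gives the case $k=d-1$.
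\end{proof}

\subsection{Divisibility sequences}

We use the theorem of P\'olya and Carlson \cite{Carlson}: a power series with integer coefficients and radius of convergence one either has the unit circle as a natural boundary, or has the form $Q(z)/(1-z^M)^j$ with $Q$ a polynomial.

\begin{lem}\label{lem-div}
Let $(a_n)_{n\ge1}$ be a P-recursive sequence of positive integers such that $\log a_n=o(n)$ and $a_n\mid a_{2n}$ for all $n$. Then there are integers $M\ge1$, $\nu\ge0$ and a rational number $c>0$ such that $a_n=cn^\nu$ for all large multiples $n$ of $M$.
\end{lem}

\begin{proof}
The series $\sum a_nz^n$ has radius of convergence one. It satisfies a linear differential equation with polynomial coefficients, so it continues across all but finitely many points of the unit circle. Hence it has the form $Q(z)/(1-z^M)^j$. Thus there is a nonzero polynomial $P$ over $\QQ$, of degree $\nu$ say, with $a_n=P(n)$ for all large multiples $n$ of $M$. For such $n$, the ratio $P(2n)/P(n)$ is an integer and tends to $2^\nu$. Therefore $P(2n)=2^\nu P(n)$ identically, and $P$ is a monomial.
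\end{proof}

\begin{lem}\label{lem-fib}
For every $N\ge1$, the sequence $a_n:=\gcd(Nn,F_{2Nn})^2$ is not P-recursive.
\end{lem}

\begin{proof}
Suppose that it is. Since $F_j\mid F_{2j}$, Lemma \ref{lem-div} applies and gives $M$, $\nu$ and $c$. Recall that
\begin{equation}\label{eq-fib}
 \begin{pmatrix}2&1\\1&1\end{pmatrix}^j=
 \begin{pmatrix}F_{2j+1}&F_{2j}\\F_{2j}&F_{2j-1}\end{pmatrix}
 \qquad(j\in\ZZ).
\end{equation}
The matrix has finite order modulo any positive integer $b$. So $b$ divides $a_n$ for sufficiently divisible $n$, and hence $\nu\ge1$. It follows that $p\mid a_{Mp}$ for every large prime $p$. On the other hand, Binet's formula gives $F_{jp}\equiv\pm F_j\bmod p$ for primes $p>5$. Hence $p\nmid F_{2NMp}$ for large $p$, a contradiction.
\end{proof}

For the second sequence we need the following result. A nonsingular integer matrix is called {\em exceptional} if it is diagonalizable and some positive power of it has as eigenvalues either powers of a single rational integer, or powers of a single unit of a real quadratic field.

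\begin{thm}[\cite{CRZ}]\label{thm-CRZ}
If $A\in\GL_r(\ZZ)$ is not exceptional, then the order of $A$ modulo $b$, divided by $\log b$, tends to infinity as $b\to\infty$.
\end{thm}

\begin{lem}\label{lem-cubic}
Let $A\in\GL_3(\ZZ)$ have irreducible characteristic polynomial, and let $G_n$ be the greatest common divisor of the $(2,1)$ and $(3,1)$ entries of $A^n$. Then $(G_n^2)_{n\ge1}$ is not P-recursive.
\end{lem}

\begin{proof}
An eigenvalue $\theta$ of $A$ is a unit of degree three, so it is not a root of unity. Hence $\theta^n$ has degree three for every $n\ge1$. It follows that $A$ is not exceptional and that $G_n\ne0$.

Let $w:={}^t(1,0,0)$. An integer $b$ divides $G_n$ if and only if $A^nw\equiv\gamma w\bmod b$ for some $\gamma\in\ZZ$. In particular $G_n\mid G_{2n}$. Take such a $\gamma$ for $b=G_n$. The vectors $w,Aw,A^2w$ span a sublattice of finite index $\delta$, and $A^n-\gamma$ sends each of them to zero modulo $G_n$. Therefore $A^n\equiv\gamma$ modulo $b_n:=G_n/\gcd(G_n,\delta)$. Taking determinants, we get $\gamma^3\equiv\pm1$ and $A^{6n}\equiv1$ modulo $b_n$. Theorem \ref{thm-CRZ} now shows that $\log G_n=o(n)$.

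Suppose that $G_n^2$ is P-recursive and let $M$, $\nu$ and $c$ be as in Lemma \ref{lem-div}. For a large prime $p$, the reduction of $A$ modulo $p$ is diagonalizable over the field with $p^6$ elements. So $p\mid G_n$ for $n=M(p^6-1)$. But $cn^\nu$ is a $p$-adic unit, a contradiction.
\end{proof}

\section{Fiber powers of elliptic surfaces}

\subsection{Smooth models}

Let $f:S\to C=\PP^1$ be a relatively minimal elliptic surface with zero section $O$. We assume that it has singular fibers, all of the same Kodaira type $I_e$, with $e=1$ or $e=2$. Put $\chi:=\chi(\cO_S)$. Then
\[
 O^2=-\chi,\qquad \omega_{S/C}\cong f^*\cO_C(\chi).
\]
Let $W$ be the Weierstrass model, obtained by contracting the fiber components which do not meet $O$. Let $\cG\subset W$ be the locus where $W\to C$ is smooth. It is a group scheme over $C$ with connected fibers. Let $\cE\subset\cG$ be the union of the smooth fibers.

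An integral linear form $\ell$ in $r$ variables defines a homomorphism $\ell:\cE^r\to\cE$. A matrix $A\in\GL_r(\ZZ)$ defines an automorphism $g_A$ of $\cE^r$, and $\ell\circ g_A=\ell A$. We put
\[
 \Phi:=\begin{cases}
 \{x_i-x_j\mid i<j\}&(e=1)\\
 \{x_i\pm x_j\mid i<j\}&(e=2).
 \end{cases}
\]

\begin{defn}
We define $Z_r$ to be the normalization of the closure of the image of the map
\[
 \cE^r\to S^r\times_CW^{\Phi}
\]
given by the $x_i$ and the elements of $\Phi$. For $\ell\in\{x_1,\dots,x_r\}\cup\Phi$, we have a morphism $\ell:Z_r\to W$ and we put $D_\ell:=\ell^*O$.
\end{defn}

The variety $Z_r$ is projective, and the divisors $D_\ell$ are Cartier and nef over $C$. We denote the projection $Z_r\to C$ again by $f$.

\begin{prop}\label{prop-smooth}
The variety $Z_r$ is smooth and the morphism $Z_r\to S^r$ is an isomorphism in codimension one. We have
\[
 \omega_{Z_r}\cong f^*\cO_C(r\chi-2).
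\]
The fibers of $f$ are reduced, and they are irreducible if $e=1$.
\end{prop}

\begin{proof}
Over the smooth fibers $Z_r=\cE^r$. Take a small disc $\Delta$ around a critical value, with a coordinate $t$ such that $\cE$ is the Tate curve $\CC^*/t^{e\ZZ}$ over $\Delta\setminus\{0\}$. For a subdivision $P$ of $\RR^r$ into rational polytopes, invariant under $e\ZZ^r$, let $T(P)$ be the part over $\Delta$ of the toric variety whose fan is the cone over $P\times\{1\}$. The group $e\ZZ^r$ acts freely and properly discontinuously on $T(P)$. Over $\Delta$ we have
\[
 S=T(P_1)/e\ZZ,\qquad W=T(P_e)/e\ZZ,
\]
where $P_j$ subdivides $\RR$ at the multiples of $j$; see \cite[Chapter I]{AMRT} and \cite{Mumford}. Thus $S^r$ corresponds to the subdivision into unit cubes.

The maps $\ell$ are monomial, and the normalized graph of monomial maps corresponds to the common refinement of the fans. Hence $Z_r=T(P)/e\ZZ^r$ over $\Delta$, where $P$ is cut out by the hyperplanes
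\[
 x_i\in\ZZ\quad(1\le i\le r),\qquad \ell\in e\ZZ\quad(\ell\in\Phi).
\]
This arrangement is invariant under $e\ZZ^r$ and, if $e=2$, under all sign changes of the coordinates. These symmetries are transitive on the unit cubes. The only hyperplanes meeting the interior of $[0,1]^r$ are $x_i=x_j$. They divide the cube into the simplices
\[
 0\le x_{\sigma(1)}\le\dots\le x_{\sigma(r)}\le1,
\]
where $\sigma$ runs over the permutations. So $P$ is a unimodular triangulation with vertex set $\ZZ^r$. Therefore $Z_r$ is smooth, no divisor is contracted to $S^r$, and the special fiber is reduced with $e^r$ components.

Finally, $S^r$ is Gorenstein with dualizing sheaf $f^*\cO_C(r\chi-2)$. This gives the formula for $\omega_{Z_r}$.
\end{proof}

\subsection{Key lemma}

\begin{lem}\label{lem-key}
Let $\ell_0,\dots,\ell_r$ be nonzero integral linear forms in $r$ variables, not necessarily distinct. Let $V$ be a smooth projective model of $\cE^r$ on which they all extend to morphisms $\ell_i:V\to W$. Then
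\[
 \ell_0^*O\cdots\ell_r^*O=-\chi\cdot m(\ell_0,\dots,\ell_r)^2.
\]
\end{lem}

\begin{proof}
Put $m:=m(\ell_0,\dots,\ell_r)$. Let $V'$ be the image of
\[
 \psi:=(\ell_0,\dots,\ell_r):V\to W^{r+1},
\]
and let $O_i\subset W^{r+1}$ be the pull-back of the Cartier divisor $O$ from the $i$-th factor. The number to be computed is $O_0\cdots O_r\cdot\psi_*[V]$. If $m=0$, then $\dim V'<\dim V$ and the number is zero.

Suppose that $m\ne0$. Let $\sum\rho_i\ell_i=0$ be the primitive integral relation, and regard $\rho$ as a linear form in $r+1$ variables. By the Smith normal form, $\cE^r\to\cE^{r+1}$ is an isogeny of degree $m^2$ onto the kernel of $\rho$. Hence $\psi_*[V]=m^2[V']$.

Since $\rho$ is a row of a matrix in $\GL_{r+1}(\ZZ)$, the kernel of $\rho:\cG^{r+1}\to\cG$ is isomorphic to $\cG^r$. It is thus smooth and irreducible. So on the smooth open subset $\cG^{r+1}\subset W^{r+1}$, the variety $V'$ is the Cartier divisor $\rho^*O$.

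The divisors $O_0,\dots,O_r$ meet only in $\cG^{r+1}$, and they meet transversally along the zero section $\epsilon:C\to\cG^{r+1}$. Their product with $[V']$ is the degree of the refined pull-back $\epsilon^![V']$, which can be computed in a neighborhood of $\epsilon(C)$; see \cite[Chapter 6]{Fulton}. Since $\rho\circ\epsilon$ is the zero section of $\cG$, we obtain
\[
 O_0\cdots O_r\cdot[V']=\deg(\rho\circ\epsilon)^*\cO_{\cG}(O)=O^2=-\chi.
 \qedhere
\]
\end{proof}

Consequently, if $\pi_1,\pi_2:V\to Z_r$ resolve $g_A$ and the $\ell_i$ lie in $\{x_1,\dots,x_r\}\cup\Phi$, then
\begin{equation}\label{eq-key}
 \prod_{i<k}\pi_2^*D_{\ell_i}\cdot\prod_{i\ge k}\pi_1^*D_{\ell_i}
 =-\chi\cdot m(\ell_0A,\dots,\ell_{k-1}A,\ell_k,\dots,\ell_r)^2.
\end{equation}

\section{Birational automorphisms with irregular degrees}

\subsection{A minimal fourfold}

Let $S$ be a rational elliptic surface with twelve nodal fibers. Thus $e=1$ and $\chi=1$. Put $Z:=Z_3$. By Proposition \ref{prop-smooth}, $Z$ is a smooth fourfold and $K_Z$ is the class of a fiber. In particular $K_Z$ is nef.

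\begin{prop}\label{prop-four}
If $A\in\GL_3(\ZZ)$ has irreducible characteristic polynomial, then $g_A$ is $2$-irregular on $Z$.
\end{prop}

\begin{proof}
Put $H:=aD_{x_2}+bD_{x_3}$, and consider the coefficient of $a^2b^2$ in $\deg_{2,H}(g_A^n)$. In its expansion by (\ref{eq-key}), the two terms in which $\pi_2^*$ is applied twice to the same divisor involve only two distinct forms, so they vanish. The coefficient is therefore
\[
 -4\,m(x_2A^n,x_3A^n,x_2,x_3)^2=-4G_n^2,
\]
with $G_n$ as in Lemma \ref{lem-cubic}. This sequence is not P-recursive. By interpolation, it is a linear combination of the sequences $\deg_{2,H}(g_A^n)$ for finitely many $(a,b)\in\QQ^2$. Hence one of them is not P-recursive.
\end{proof}

\begin{prop}\label{prop-unique}
Let $\phi:Z\dashrightarrow Z'$ be a birational map to a minimal model. Then $\phi\circ g_B$ is an isomorphism for some $B\in\GL_3(\ZZ)$.
\end{prop}

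\begin{proof}
A birational map between minimal models is an isomorphism in codimension one, and the two canonical divisors have the same pull-back to a common resolution \cite[\S 3.8]{KM}. Let $H'$ be an ample Cartier divisor on $Z'$ and $H$ its strict transform on $Z$.

Let $E$ be the generic fiber of $S$. Its $j$-invariant is not constant, so its endomorphism ring is $\ZZ$. Hence $\Pic(E^3)$ is generated by the subgroups $x_i^*\Pic(E)$ and the divisors $(x_i-x_j)^*O$. The N\'eron-Severi group is a group of ternary quadratic forms, in which $\ell^*O$ corresponds to $\ell^2$.

The restriction of $H$ to $E^3$ is big, hence ample, so its quadratic form is positive definite. By Selling's reduction \cite{CS}, every positive definite ternary form is equivalent under $\GL_3(\ZZ)$ to a form
\[
 \sum_\ell c_\ell\,\ell^2,\qquad c_\ell\ge0,\quad \ell\in\{x_1,x_2,x_3\}\cup\Phi.
\]
Replacing $\phi$ with $\phi\circ g_B$, we may assume that the form of $H$ has this shape. The six forms $\ell^2$ are linearly independent and the fibers of $Z\to C$ are integral. Therefore
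\[
 H\sim\sum_\ell c_\ell D_\ell+\sum_ix_i^*L_i+f^*L,
\]
where $L$ is a divisor on $C$ and the $L_i$ are divisors on $S$ of degree zero on $E$. The fibers of $S$ are irreducible, so each $L_i$ is numerically trivial over $C$. Thus $H$ is nef over $C$.

Let $\pi:V\to Z$ and $\pi':V\to Z'$ resolve $\phi$. A curve contracted by $\pi'$ has degree zero on $\pi^*K_Z$, so it lies over a point of $C$. Hence $\pi^*H$ is $\pi'$-nef, while $(\pi')^*H'$ is $\pi$-nef. Their difference is exceptional for both morphisms. The negativity lemma \cite[Lemma 3.39]{KM}, applied to each morphism, gives $\pi^*H=(\pi')^*H'$. As $H'$ is ample, every curve contracted by $\pi$ is contracted by $\pi'$, and $\phi$ is a morphism. It contracts no divisor and $Z'$ is $\QQ$-factorial, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-four}]
By Proposition \ref{prop-unique}, every minimal model of $Z$ is isomorphic to $Z$ in such a way that $g_A$ becomes $g_{B^{-1}AB}$. The first assertion follows from Proposition \ref{prop-four}, and the second from Lemma \ref{lem-basic}.
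\end{proof}

\subsection{A Calabi-Yau fivefold}

From now on, let $S$ be the rational elliptic surface
\[
 v^2=u(u-s^2+1)(u-2s^2-1),
\]
where $s$ is the coordinate of $C$. The differences of the three roots are $s^2-1$, $2s^2+1$ and $s^2+2$. They have six distinct simple zeros in total. So $S$ has six fibers of type $I_2$, and the fibers over $0$ and $\infty$ are smooth. Thus $e=2$ and $\chi=1$.

The involution $\tau:(s,u,v)\mapsto(-s,u,v)$ of $S$ acts trivially on the fiber over $0$. Near $s=\infty$ the Weierstrass coordinates are $u/s^2$ and $v/s^3$, so $\tau$ acts by $-1$ on the fiber over $\infty$.

Put $Z:=Z_4$. We let $\tau$ act diagonally, and we put
\[
 \iota_1:=(-1,-1,1,1),\qquad \iota_2:=(1,1,-1,-1).
\]
These sign changes permute $\Phi$ up to sign. Hence the group $\Gamma:=\langle\iota_1,\iota_2,\tau\rangle$, of order eight, acts on $Z$ by automorphisms.

\begin{prop}\label{prop-CY}
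The quotient $Z/\Gamma$ has a projective resolution $X$ which is simply connected and satisfies $K_X\sim0$ and $h^{2,0}(X)=0$.
\end{prop}

\begin{proof}
Let $S^\circ\subset S$ be the locus where $S\to C$ is smooth. The inversion of $S$ exchanges the two nodes of each singular fiber. So its fixed locus lies in $S^\circ$, and near a fixed point it has the form $(t,z)\mapsto(t,-z)$, with $t$ a coordinate on $C$.

A fixed point of $\iota_1$ therefore lies over $S^\circ\times_CS^\circ\times_CS^2$. This open set corresponds to the faces of the unit cubes on which $x_1$ and $x_2$ are constant. On such a face, the triangulation in Proposition \ref{prop-smooth} is the one defining $Z_2$. Hence the part of $Z$ over this open set is $S^\circ\times_CS^\circ\times_CZ_2$. The same applies to $\iota_2$. A fixed point of $\iota_1\iota_2$ lies in $(S^\circ)^4\subset Z$, and it is fixed by both $\iota_1$ and $\iota_2$.

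It follows that the singularities of $Z/\langle\iota_1,\iota_2\rangle$ have the form
\[
 (\CC^2/\pm1)\times\CC^3\quad\text{or}\quad
 (\CC^2/\pm1)\times(\CC^2/\pm1)\times\CC.
\]
Blow up the product of the ideals of the fixed loci of $\iota_1$ and $\iota_2$, and let $X_1$ be the quotient of the blow-up by $\langle\iota_1,\iota_2\rangle$. Locally this replaces each factor $\CC^2/\pm1$ with its minimal resolution. So $X_1$ is a projective crepant resolution, and $\tau$ acts on it. Over each regular value of $S\to C$, the fiber of $X_1$ is a product of two Kummer surfaces.

The involution $\tau$ acts on the fibers of $Z$ over $0$ and $\infty$ as the identity and as $\iota_1\iota_2$ respectively. Hence its fixed locus in $X_1$ is the union of these two smooth fibers, and $X:=X_1/\langle\tau\rangle$ is smooth.

Consider the $\Gamma$-invariant form
\[
 \Omega:=s\,ds\wedge\frac{du_1}{v_1}\wedge\dots\wedge\frac{du_4}{v_4}.
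\]
The form $du/v$ generates $\omega_{S/C}$ for $s\ne\infty$ and has a simple zero at $s=\infty$. By Proposition \ref{prop-smooth}, the divisor of $\Omega$ on $Z$ is the sum of the fibers over $0$ and $\infty$. The same then holds on $X_1$. This is the ramification divisor of $X_1\to X$, so $\Omega$ descends to a nowhere vanishing form on $X$.

The fibration $X\to C/\langle\tau\rangle\cong\PP^1$ has simply connected general fiber, and every fiber has a reduced component. Hence $X$ is simply connected. A holomorphic $2$-form on $X$ pulls back to one on $Z$, and so gives a monodromy invariant class of type $(2,0)$ on a general fiber $\cE_s^4$. The monodromy group of $S$ has finite index in $\SL_2(\ZZ)$, so all invariant classes in $H^2(\cE_s^4)$ have type $(1,1)$. Thus the form restricts to zero on a general fiber of $X$. This fiber has no nonzero holomorphic $1$-form, so the $2$-form vanishes.
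\end{proof}

Now put
\[
 A:=\begin{pmatrix}2&1&0&0\\1&1&0&0\\0&0&1&0\\0&0&1&1\end{pmatrix}.
\]
The map $g_A$ commutes with $\Gamma$ and induces a birational automorphism $g$ of $X$. The divisors
\[
 D_{x_2},\qquad D_{x_4},\qquad D:=D_{x_1-x_3}+D_{x_1+x_3}
\]
are $\Gamma$-invariant, so they are pull-backs of $\QQ$-Cartier $\QQ$-divisors on $Z/\Gamma$. Let $H(a,b,c)\in N^1(X)$ be the class which corresponds in this way to $aD_{x_2}+bD_{x_4}+cD$.

\begin{prop}\label{prop-coefficient}
For every $n\in\ZZ$, the coefficient of $a^2b^2c$ in $\deg_{2,H(a,b,c)}(g^n)$ is
\[
 -3\gcd(n,F_{2n})^2-\frac32F_{2n}^2-\frac32n^2F_{2n+1}^2.
\]
\end{prop}

\begin{proof}
By (\ref{eq-cover}), we may compute on $Z$ and divide by eight. From the five divisors $D_{x_2},D_{x_2},D_{x_4},D_{x_4},D$, two are pulled back by $\pi_2$ and three by $\pi_1$. We expand $D$ into its two summands and apply (\ref{eq-key}).

If $\pi_2^*$ is applied twice to the same divisor, each summand involves only three distinct forms and contributes zero. In all other cases, $x_2$ and $x_4$ both occur among the five forms. Modulo these two, (\ref{eq-fib}) gives
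\[
 x_2A^n\equiv F_{2n}x_1,\qquad x_4A^n\equiv nx_3,\qquad
 (x_1\pm x_3)A^n\equiv F_{2n+1}x_1\pm x_3.
\]
We obtain the following values of $m$, which are the same for both summands of $D$.
\[
\begin{array}{c|c|c|c}
 \pi_2^*&\pi_1^*&\text{orderings}&m\\ \hline
 D_{x_2},\,D_{x_4}&D_{x_2},\,D_{x_4},\,D&12&\gcd(n,F_{2n})\\
 D_{x_2},\,D&D_{x_2},\,D_{x_4},\,D_{x_4}&6&|F_{2n}|\\
 D_{x_4},\,D&D_{x_2},\,D_{x_2},\,D_{x_4}&6&|nF_{2n+1}|
\end{array}
\]
Each ordering contributes $-2m^2$ on $Z$. Dividing the sum by eight gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-five}]
The sequences $F_{2n}^2$ and $n^2F_{2n+1}^2$ satisfy linear recurrences, and they still do after the substitution $n\mapsto\pm Nn$. Also $\gcd(n,F_{2n})$ is an even function of $n$. By Proposition \ref{prop-coefficient} and (\ref{eq-inverse}), for $k=2$ and for $k=3$, the coefficient of $a^2b^2c$ in $\deg_{k,H(a,b,c)}(g^{Nn})$ differs from
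\[
 -3\gcd(Nn,F_{2Nn})^2
\]
by a P-recursive sequence. By Lemma \ref{lem-fib} it is not P-recursive. As in Proposition \ref{prop-four}, it follows that $g^N$ is $k$-irregular. Lemma \ref{lem-basic} gives the second assertion.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Corollary \ref{cor-all}]
The condition on $k$ is necessary by Lemma \ref{lem-first}. Suppose that $2\le k\le d-2$. Let $J$ be an abelian variety of dimension $d-5$ with an ample divisor $L$. On $X\times J$, consider the map $h:=g\times\id$ and the sum $\tilde H$ of the pull-backs of $H=H(a,b,c)$ and $L$. Then
\[
 \deg_{k,\tilde H}(h^n)=L^{d-5}\sum_{j=0}^5\binom kj\binom{d-k}{5-j}\deg_{j,H}(g^n).
\]
The terms with $j\ne2,3$ are P-recursive by Lemma \ref{lem-first}. So, modulo P-recursive sequences, the coefficient of $a^2b^2c$ is
\[
 -3L^{d-5}\left(\binom k2\binom{d-k}3+\binom k3\binom{d-k}2\right)\gcd(n,F_{2n})^2.
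\]
The factor in parentheses is positive because $k\ge2$, $d-k\ge2$ and $d\ge5$. By Lemma \ref{lem-fib}, $h$ is $k$-irregular.
\end{proof}

\end{document}
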